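\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CA}{{\mathcal{A}}}
\newcommand{\CI}{{\mathcal{I}}}
\newcommand{\CK}{{\mathcal{K}}}
\newcommand{\CN}{{\mathcal{N}}}
\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\CT}{{\mathcal{T}}}
\newcommand{\BD}{{\mathbf{D}}}
\newcommand{\TW}{{\widetilde{W}}}
\newcommand{\Hom}{\mathop{\mathsf{Hom}}\nolimits}
\newcommand{\Ext}{\mathop{\mathsf{Ext}}\nolimits}
\newcommand{\CExt}{\mathop{\mathcal{E}\mathit{xt}}\nolimits}
\newcommand{\Pic}{\mathop{\mathsf{Pic}}\nolimits}
\newcommand{\Gr}{{\mathsf{Gr}}}
\newcommand{\Kn}{K_{\mathsf{num}}}
\newcommand{\pt}{{\mathsf{pt}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

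\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[One blowup is enough to violate the Jordan--H\"older property]{One blowup is enough to violate\\the Jordan--H\"older property for derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuznetsov found a two-step blowup of $\PP^3$ whose derived category violates the Jordan--H\"older property
for semiorthogonal decompositions. We show that one blowup is enough and that the failure is typical.
For every $n \ge 3$ the property fails for the blowup of $\PP^n$ in a general curve of degree $d$ and genus $g$,
apart from finitely many pairs $(d,g)$. For $n = 3$ only ten pairs are left out, and a general rational curve
of any degree $d \ge 6$ gives a counterexample.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$ and denote by $\BD(X)$ the bounded derived category of coherent sheaves on $X$.
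A {\sf semiorthogonal decomposition} $\CT = \langle \CA_1,\dots,\CA_k \rangle$ of a triangulated category
is a sequence of full triangulated subcategories which generate $\CT$ and satisfy $\Hom(\CA_j,\CA_i) = 0$ for $j > i$.
Decomposing the components further, one obtains its {\sf refinements}.

\begin{definition}\label{jh}
A category $\CT$ {\sf has the Jordan--H\"older property} if any two semiorthogonal decompositions of $\CT$
admit refinements whose nonzero components agree up to order and equivalence.
\end{definition}

In~\cite{Kuz} the property is stated for decompositions with indecomposable components.
The two versions agree whenever every decomposition can be refined to one of this kind.
We use the version above because it is the one which arguments with nonextendable exceptional collections contradict directly.

The property holds for curves (see~\cite{Oka} for positive genus) and for $\PP^2$~\cite{Pir}.
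The first geometric counterexample was the Godeaux surface~\cite{BBS}.
Kuznetsov~\cite{Kuz} then embedded a quiver of Bondal into the derived category of a blowup of $\PP^3$
in two suitably placed rational curves, and obtained a threefold with a full exceptional collection of length~$8$
and a nonextendable one of length~$6$. Later Krah~\cite{Kra} found a phantom on the blowup of $\PP^2$ in ten general points,
and Haiden and Wu~\cite{HW} gave counterexamples in which all components carry stability conditions.

Two recent constructions concern a single blowup in a curve $C$. Nordskova~\cite{Nor} used quadrisecant lines of a rational
sextic $C \subset \PP^3$ to produce infinitely many braid group orbits of full exceptional collections on the blowup; see also~\cite{OY}.
These decompositions differ by autoequivalences, so they all have the same components.
Alexeev and Kuznetsov~\cite{AK} attached an exceptional object of the gluing $\langle \CO, \BD(C) \rangle$
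to each line bundle on $C$ with bijective Petri map. This produces unexpected components in blowups along general curves
of composite genus, but nothing new in genus $0$, $1$ or prime genus.

In this note we show that the property is destroyed by a single blowup of $\PP^n$, in any dimension $n \ge 3$ and for any genus.
Recall that if $n \ge 3$ and
\begin{equation}\label{bn}
(n+1)d - ng - n(n+1) \ge 0,
\end{equation}
then the space of nondegenerate maps of degree $d$ from smooth curves of genus $g$ to $\PP^n$ has a unique component
dominating the moduli space of curves, and its general member is an embedding (see the introduction to~\cite{LV} and the references there).
By a {\sf general curve} in $\PP^n$ we mean a general member of such a component.

\begin{theorem}\label{main}
Let $Y$ be the blowup of $\PP^n$, $n \ge 3$, in a general curve of degree $d$ and genus $g$.
The Jordan--H\"older property fails for $\BD(Y)$ in each of the following cases:
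\begin{itemize}
\item[(i)] $d \ge 2n^2$;
\item[(ii)] $g = 0$, $d \ge 2n$, and $(n,d) \ne (4,9),\ (7,14)$;
\item[(iii)] $n = 3$ and $(d,g)$ is not one of the pairs
\begin{equation*}
(3,0),\ (4,0),\ (4,1),\ (5,0),\ (5,1),\ (5,2),\ (6,2),\ (6,3),\ (6,4),\ (7,5).
\end{equation*}
\end{itemize}
\end{theorem}

By~\eqref{bn}, case (i) alone covers all but finitely many pairs $(d,g)$ for a given $n$.
The theorem follows from a criterion that applies to individual curves.

\begin{definition}
A linear subspace $W \subset \PP^n$ of codimension $2$ is a {\sf rigid secant} of a smooth curve $C \subset \PP^n$
if the scheme $Z = C \cap W$ consists of $2n-2$ reduced points and the evaluation map on sections of the normal bundle
\begin{equation}\label{ev}
H^0(W,\CN_W) \longrightarrow \bigoplus_{z \in Z} \CN_{W,z}/T_zC
\end{equation}
is an isomorphism.
\end{definition}

For $n = 3$ this is a quadrisecant line with no first order deformations as a quadrisecant.

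\begin{theorem}\label{crit}
Let $C \subset \PP^n$, $n \ge 3$, be a smooth connected curve of degree $d$ and genus $g$ which has a rigid secant,
and let $Y$ be the blowup of $\PP^n$ in $C$. Put $m = n-1$ and assume one of the following:
\begin{itemize}
\item[(a)] $g = 0$, $d \ge 2n$, and $m(d - 2n + 1) \ne 6$;
\item[(b)] $g \ge 1$ and $4m^3 - 2m(m-1)d + (m-1)^2(g-1)$ is not of the form $s^2(g-1)$ with $s \in \ZZ$;
\item[(c)] $n = 3$, $d \ne 8$, and $(d,g) \ne (5,0),\ (6,2)$;
\item[(d)] $n = 3$, $d = 8$, and $C$ has two disjoint rigid secants.
\end{itemize}
Then $\BD(Y)$ has a nonzero admissible subcategory $\CA$ which cannot be decomposed into copies of $\BD(\pt)$ and $\BD(C)$,
and the Jordan--H\"older property fails for $\BD(Y)$.
If $g = 0$, then $Y$ has a full exceptional collection of length $3n-3$ and a nonextendable one of length $3n-5$.
\end{theorem}

The simplest instance is a rational sextic $C \subset \PP^3$, for example a general curve on a smooth cubic surface
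in the class of the pullback of a plane conic. Let $H$ be the hyperplane class, $i:E \to Y$ the exceptional divisor,
$p:E \to C \cong \PP^1$ its projection, and $\ell \subset Y$ the strict transform of a rigid secant. Then
\begin{equation*}
\CO_Y(-4H),\quad \CO_Y(-3H),\quad \CI_\ell(-E),\quad i_*p^*\CO_{\PP^1}(-3)
\end{equation*}
is an exceptional collection, and the Euler form of its orthogonal is $-(3u^2 + 3uv + v^2)$.
This form is negative definite, so the collection cannot be extended.

For $n = 3$ the sheaf $\CI_\ell$ is an inverse spherical twist of $\CO_Y$, so its exceptionality goes back to~\cite{ST};
twists along such lines are also the tool of~\cite{Nor}. What we use is that $\CI_\ell(-E)$ lies in a small part
of the standard decomposition, where its orthogonal can be computed.
We do not prove that $\CA$ is indecomposable, and we make no claim about the cases excluded in Theorem~\ref{main}.

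\section{The exceptional object}

Let $C \subset \PP^n$ be a smooth connected curve and $\pi:Y \to \PP^n$ the blowup. With $i$ and $p$ as above, put $\Phi = i_*p^*$.
By~\cite{Or} the functors $\pi^*$ and $\Phi$ are fully faithful and
\begin{equation}\label{orlov}
\BD(Y) = \big\langle \pi^*\BD(\PP^n),\ \Phi\BD(C),\ \Phi\BD(C)(-E),\ \dots,\ \Phi\BD(C)(-(n-3)E) \big\rangle.
\end{equation}
Adjunction gives
\begin{equation}\label{adj}
\Ext^\bullet(\pi^*F,\Phi G) \cong \Ext^\bullet(F|_C,G).
\end{equation}
Let $W$ be either a rigid secant of $C$ or, for $n = 3$, the union of two disjoint rigid secants.
Put $Z = C \cap W$, let $\TW \subset Y$ be the strict transform of $W$, and set
\begin{equation*}
P = \CI_\TW(-E).
\end{equation*}

\begin{lemma}\label{exc}
The sheaf $P$ is exceptional, and there is a distinguished triangle
\begin{equation}\label{tri}
P \to \pi^*\CI_W \to \Phi(\CO_C(-Z)).
\end{equation}
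\end{lemma}

\begin{proof}
Near a point $z \in Z$ choose analytic coordinates such that
\begin{equation*}
C = \{x_2 = \dots = x_n = 0\},
\qquad
W = \{x_1 = x_2 = 0\}.
\end{equation*}
In a standard chart of the blowup write $x_2 = ey$, where $e$ is the equation of $E$ and $y$ is either a coordinate or $1$.
Then $\TW = \{x_1 = y = 0\}$ is smooth. It is the blowup of $W$ in $Z$, which for $n = 3$ is just $W$.
The sequence $(x_1,ey)$ is regular, so the Koszul resolution shows that the derived pullback $\pi^*\CI_W$
is the ideal $(x_1,ey) \subset \CO_Y$. Its image in $\CO_E$ is $(x_1) = p^*\CO_C(-Z)$, and its intersection with $(e)$
is $e \cdot (x_1,y) = P$. The same statements are clear away from $\pi^{-1}(Z)$. This gives~\eqref{tri}.

In these coordinates $\CN_\TW$ is the subsheaf of $\pi^*\CN_W$ generated by $\partial/\partial x_1$ and $e\,\partial/\partial x_2$.
Hence there is an exact sequence
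\begin{equation*}
0 \to \CN_\TW \to \pi^*\CN_W \to \bigoplus_{z \in Z} (\CN_{W,z}/T_zC) \otimes \CO_{D_z} \to 0,
\end{equation*}
where $D_z \cong \PP^{n-3}$ is the fiber of $\TW$ over $z$. The last two terms have no higher cohomology,
and the map on their global sections is the isomorphism~\eqref{ev}, summed over the components of $W$.
So $H^\bullet(\TW,\CN_\TW) = 0$.

Since $\TW$ is smooth of codimension $2$, the sheaves $\CExt^k(P,P)$ are $\CO_Y$ for $k = 0$, $\CN_\TW$ for $k = 1$,
and zero otherwise. Therefore $\Ext^\bullet(P,P) = H^\bullet(Y,\CO_Y) = \CC$.
\end{proof}

Next we place $\CI_W$ in a subcategory generated by an exceptional pair $(F_1,F_2)$.
If $W$ is one secant we take $(F_1,F_2) = (\CO(-2),\CO(-1))$. The Koszul resolution gives
\begin{equation}\label{one}
\CI_W \in \langle F_1,F_2 \rangle,
\qquad
[\CI_W] = 2[F_2] - [F_1].
\end{equation}
If $W$ is a pair of skew lines we take $(F_1,F_2) = (\CO(-2),\Omega^1)$. Mutating Beilinson's collection we get
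$\BD(\PP^3) = \langle \CO(-2),\Omega^1,\CO(-1),\CO(1) \rangle$. Both $\CI_W(1)$ and $\CI_W(-1)$ are acyclic, so
\begin{equation}\label{two}
\CI_W \in \langle F_1,F_2 \rangle,
\qquad
[\CI_W] = [F_2] - 2[F_1],
\end{equation}
the coefficients being determined by the rank and the first Chern class. In both cases we put
\begin{equation*}
\CK =
\begin{cases}
\langle \pi^*F_1,\ \pi^*F_2,\ \Phi(\CO_C(-Z)) \rangle & \text{if $g = 0$,}\\
\langle \pi^*F_1,\ \pi^*F_2,\ \Phi\BD(C) \rangle & \text{if $g \ge 1$.}
\end{cases}
\end{equation*}
This is an admissible subcategory of $\BD(Y)$, and it contains $P$ by~\eqref{tri}.
We define the category $\CA$ of Theorem~\ref{crit} by
\begin{equation*}
\CK = \langle \CA, P \rangle.
\end{equation*}

\section{The Euler form}

For $g \ge 1$ the numerical Grothendieck group $\Kn(\CK)$ has a basis
\begin{equation*}
\epsilon_1 = [\pi^*F_1],\qquad
\epsilon_2 = [\pi^*F_2],\qquad
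\lambda = [\Phi(\CO_C(-Z))],\qquad
\kappa = [\Phi(\CO_c)],
\end{equation*}
where $c \in C$ is a point. We write its elements as $x = a\epsilon_1 + b\epsilon_2 + v\lambda + w\kappa$ and put $q(x) = \chi(x,x)$.
For $g = 0$ the vector $\kappa$ is omitted, and all formulas below hold with $w = 0$. We have
\begin{equation*}
\chi(\lambda,\lambda) = 1-g,\qquad
\chi(\lambda,\kappa) = -\chi(\kappa,\lambda) = 1,\qquad
\chi(\kappa,\kappa) = 0,
\end{equation*}
and $\Kn(\CA)$ is the sublattice given by the equation $\chi(P,x) = 0$.

\begin{lemma}\label{forms}
There are integral coordinates $(u,v,w)$ on $\Kn(\CA)$ in which $q$ takes the following form.
For one secant, with $r = d - 2m - 1$ and $t = 2mr - m - r - 2$,
\begin{equation}\label{q1}
q = -\big((m-1)u + 2v\big)(w - gv) - (2m-1)u^2 - (t+4)uv - (2r - 1 + g)v^2.
\end{equation}
For two secants of a curve of degree $8$ in $\PP^3$,
\begin{equation}\label{q2}
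q = -(5u + 4v)(w - gv) - 7u^2 - 37uv - (19+g)v^2.
\end{equation}
\end{lemma}

\begin{proof}
In the first case $\deg Z = 2m$ and $\chi(\epsilon_1,\epsilon_2) = m+2$. By~\eqref{adj} and Riemann--Roch,
\begin{equation*}
\chi(\epsilon_1,\lambda) = 2d - 2m + 1 - g,\quad
\chi(\epsilon_2,\lambda) = d - 2m + 1 - g,\quad
\chi(\epsilon_1,\kappa) = \chi(\epsilon_2,\kappa) = 1.
\end{equation*}
By~\eqref{tri} and~\eqref{one} we have $[P] = 2\epsilon_2 - \epsilon_1 - \lambda$. Hence
\begin{align*}
\chi(P,x) &= -(a + mb + 2mv),\\
q(x) &= a^2 + (m+2)ab + b^2 + (a+b)\big(w + (d - 2m + 1 - g)v\big) + dav + (1-g)v^2.
\end{align*}
The solutions of $\chi(P,x) = 0$ are $a = -mu$, $b = u - 2v$, and substitution gives~\eqref{q1}.

In the second case $\deg Z = 8$, $\chi(\epsilon_1,\epsilon_2) = 6$, and
\begin{equation*}
\chi(\epsilon_1,\lambda) = 9 - g,\quad
\chi(\epsilon_2,\lambda) = 11 - 3g,\quad
\chi(\epsilon_1,\kappa) = 1,\quad
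\chi(\epsilon_2,\kappa) = 3.
\end{equation*}
By~\eqref{tri} and~\eqref{two} we have $[P] = \epsilon_2 - 2\epsilon_1 - \lambda$. Hence
\begin{align*}
\chi(P,x) &= -(2a + 11b + 8v),\\
q(x) &= a^2 + 6ab + b^2 + (a+3b)(w - gv) + (9a + 11b)v + (1-g)v^2.
\end{align*}
Now the solutions are $a = -11u - 4v$, $b = 2u$, and substitution gives~\eqref{q2}.
\end{proof}

For $g = 0$ we have to decide whether a binary form represents $1$.

\begin{lemma}\label{binary}
Suppose an integral binary quadratic form of discriminant $t^2 - 4$, where $t \ge -2$,
represents both $1$ and a negative number $-k$. Then $3 \le t \le k+2$.
\end{lemma}

\begin{proof}
In a suitable basis the form is $x^2 + Bxy + B'y^2$ with $B \equiv t \pmod 2$.
Adding a multiple of $y$ to $x$ we bring it to $x^2 - txy + y^2$. This is nonnegative for $|t| \le 2$, so $t \ge 3$.
Choose a solution of $x^2 - txy + y^2 = -k$ in positive integers with $x + y$ minimal and $x \ge y$.
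Then $(ty - x,y)$ is also a solution, and $ty - x = (y^2 + k)/x$ is positive, so $x \le ty/2$ by minimality.
As a function of $x$ the form decreases on $[y,ty/2]$. Hence $-k \le (2-t)y^2 \le 2 - t$.
\end{proof}

\begin{corollary}\label{rational}
Let $g = 0$. The form~\eqref{q2} does not represent $1$. Neither does~\eqref{q1}, provided that $m,r \ge 1$ and $mr \ne 6$.
\end{corollary}

\begin{proof}
The form $-7u^2 - 37uv - 19v^2$ has discriminant $837 = 29^2 - 4$ and represents $-7$, so the first claim follows from Lemma~\ref{binary}.

The form~\eqref{q1} is $-(2m-1)u^2 - (t+4)uv - (2r-1)v^2$. Since $(2m-1)(2r-1) = 2t+5$, we have $t \ge -2$
and the discriminant is $t^2 - 4$. Put $\mu = \min(m,r)$ and $\nu = \max(m,r)$. If the form represents $1$, then
\begin{equation*}
3 \le t = (2\mu - 1)\nu - \mu - 2 \le 2\mu + 1.
\end{equation*}
For $\mu = 1$ this forces $\nu = 6$, and for $\mu = 2$ it forces $\nu = 3$.
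For $\mu \ge 3$ it is impossible, because $t \ge 2\mu^2 - 2\mu - 2 > 2\mu + 1$.
\end{proof}

For $g \ge 1$ the lattice $\Kn(\CA)$ has rank $3$. Let $\Delta$ be one half of the determinant of the symmetric form
$\chi(x,y) + \chi(y,x)$ on it. If $q = (\alpha u + \beta v)w' + q_0(u,v)$ in some integral coordinates $(u,v,w')$,
then expanding the determinant gives
\begin{equation}\label{det}
\Delta = -q_0(\beta,-\alpha).
\end{equation}
For the forms~\eqref{q1} and~\eqref{q2} we obtain, respectively,
\begin{align}
\Delta &= 4m^3 - 2m(m-1)d + (m-1)^2(g-1),\label{d1}\\
\Delta &= 25(g-1) - 128.\label{d2}
\end{align}

\begin{lemma}\label{ternary}
Let $g \ge 1$, and suppose $\CA$ can be decomposed into copies of $\BD(\pt)$ and $\BD(C)$.
Then $\Delta = s^2(g-1)$ for an integer $s$. If moreover $g \ge 2$ and the symmetric form is unimodular
on some sublattice of rank $2$, then $s \ne 0$.
\end{lemma}

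\begin{proof}
The group $K_0(\CA) \oplus \ZZ \cong K_0(\CK)$ contains $\Pic^0(C)$, so it is not finitely generated,
and at least one component is $\BD(C)$. Counting ranks, we see that there is exactly one copy of $\BD(C)$ and one exceptional object.
Take as a basis of $\Kn(\CA)$ the class of this object and the classes of $\CO_C$ and $\CO_c$ in this copy of $\BD(C)$.
For either order of the two components we get
\begin{equation*}
q = suw + u^2 + \delta uv + (1-g)v^2
\end{equation*}
with integers $s$ and $\delta$. By~\eqref{det} we have $\Delta = s^2(g-1)$. If $s = 0$, the symmetric form is pulled back
from a lattice of rank $2$ and determinant $4(1-g) - \delta^2$. This number then divides the determinant of every sublattice of rank $2$,
and for $g \ge 2$ it is at most $-4$.
\end{proof}

We need one more observation about space curves.

\begin{lemma}\label{quadric}
A smooth connected curve $C \subset \PP^3$ with a rigid secant lies on no quadric.
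Consequently $d \ge 5$, with $g = 0$ if $d = 5$, and $(d,g) \ne (8,9)$.
\end{lemma}

\begin{proof}
Let $W = \{x = x' = 0\}$ be the secant. A quadric through $C$ contains $W$, so its equation is $xl + x'l'$
with linear forms $l,l'$. We may assume that $l$ and $l'$ do not both vanish on $W$.
Indeed, otherwise $C$ lies in a plane through $W$, and we take the union of this plane and a general one.
A nonzero tangent vector $\xi$ to $C$ at $z \in Z$ satisfies $dx(\xi)\,l(z) + dx'(\xi)\,l'(z) = 0$.
So the nonzero section $(l',-l)$ of $\CN_W = \CO_W(1)^{\oplus 2}$ is in the kernel of~\eqref{ev}, a contradiction.

In particular $C$ is not planar, so the projection from $W$ maps it onto $\PP^1$ with degree $d - 4$.
Finally, for $(d,g) = (8,9)$ the bundle $\CO_C(2)$ has degree $2g-2$ and at most $9$ independent sections, so $C$ would lie on a quadric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
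We use one secant in cases (a), (b), (c), and two in case (d).

Let $g = 0$. By Lemma~\ref{quadric} case (c) is contained in case (a). By Corollary~\ref{rational} the category $\CA$,
whose Grothendieck group has rank $2$, contains no exceptional object.
By~\eqref{orlov} the triple generating $\CK$ is part of a full exceptional collection of length $(n+1) + 2(n-2) = 3n-3$.
After mutations we get
\begin{equation*}
\BD(Y) = \langle \CK, G_1,\dots,G_{3n-6} \rangle = \langle \CA, P, G_1,\dots,G_{3n-6} \rangle
\end{equation*}
with exceptional objects $G_j$. An exceptional object inserted anywhere in the collection $(P,G_1,\dots,G_{3n-6})$
could be mutated to the left into $\CA$. So this collection is nonextendable.

Let $g \ge 1$, and suppose that $\CA$ can be decomposed into copies of $\BD(\pt)$ and $\BD(C)$.
Then $\Delta = s^2(g-1)$ by Lemma~\ref{ternary}. In case (b) this contradicts~\eqref{d1}.
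In case (c) formula~\eqref{d1} gives
\begin{equation*}
(s^2 - 1)(g-1) = 4(8-d).
\end{equation*}
Since $d \ne 8$, we have $g \ge 2$ and $s^2 \ne 1$. For $m = 2$ the sublattice $v = 0$ in~\eqref{q1} is unimodular,
so $s \ne 0$ as well. Thus $d < 8$, while $d \ge 6$ by Lemma~\ref{quadric}.
The only solution is $s^2 = 9$ and $(d,g) = (6,2)$, which is excluded.
In case (d) formula~\eqref{d2} gives $(25 - s^2)(g-1) = 128$. This forces $s^2 = 9$ and $g = 9$, contrary to Lemma~\ref{quadric}.

Finally, \eqref{orlov} refines to a decomposition into copies of $\BD(\pt)$ and, if $g \ge 1$, of $\BD(C)$.
These categories are indecomposable~\cite{Oka}, and we have shown that no refinement of $\BD(Y) = \langle \CA, {}^\perp\CA \rangle$
has the same components.
\end{proof}

\section{Rigid secants}

It remains to find rigid secants of general curves. Write
\begin{equation*}
(d,g) = (n,0) + \alpha\,(1,0) + \beta\,(1,1) + \gamma\,(n,n+1),
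\qquad
0 \le \beta \le n.
\end{equation*}
The integers $\alpha,\beta,\gamma$ are unique, and $\gamma \ge 0$. The left side of~\eqref{bn} equals $(n+1)\alpha + \beta$,
so~\eqref{bn} means that $\alpha \ge 0$.

\begin{proposition}\label{exist}
A general curve of degree $d$ and genus $g$ in $\PP^n$ has a rigid secant in each of the following cases:
\begin{itemize}
\item[(1)] $\alpha \ge n-1$;
\item[(2)] $\alpha + \gamma \ge 2n-2$;
\item[(3)] $n = 3$, and either $\alpha + \gamma \ge 2$, or $\alpha + \gamma = 1$ and $\beta \ge 2$.
\end{itemize}
A general curve of degree $8$ in $\PP^3$ has two disjoint rigid secants.
\end{proposition}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
If $\alpha + \gamma \le 2n-3$, then $d \le 2n + n(2n-3) < 2n^2$. So in case (i) there is a rigid secant.
If $g = 0$, we apply Theorem~\ref{crit}(a). If $g \ge 1$, then~\eqref{bn} gives $g - 1 < (m+2)d/(m+1)$,
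whence $(m-1)(g-1) < md$. Therefore
\begin{equation*}
4m^3 - 2m(m-1)d + (m-1)^2(g-1) < 4m^3 - m(m-1)d < 0,
\end{equation*}
because $d \ge 2(m+1)^2$ and $m \ge 2$. So Theorem~\ref{crit}(b) applies.

For $n = 3$ the pairs not covered by Proposition~\ref{exist}(3) are $(3,0)$, $(4,1)$, $(5,2)$, $(6,3)$,
where $\alpha + \gamma = 0$, and $(4,0)$, $(5,1)$, $(6,4)$, $(7,5)$, where $\alpha + \gamma = 1$.
So (iii) follows from Theorem~\ref{crit}(c) and (d).

In case (ii) we have $\alpha = d - n \ge n$, so there is a rigid secant.
The solutions of $(n-1)(d - 2n + 1) = 6$ are $(n,d) = (3,8)$, $(4,9)$, $(7,14)$.
The first is covered by (iii) and the other two are excluded. In the remaining cases Theorem~\ref{crit}(a) applies.
\end{proof}

We prove the Proposition by the classical method of attaching rational curves, see~\cite{Ser}.
The definition of a rigid secant makes sense for any map $f:C \to \PP^n$ from a nodal curve:
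we ask that $Z = f^{-1}(W)$ consist of $2n-2$ reduced smooth points of $C$, and we replace $T_zC$ by its image in~\eqref{ev}.

\begin{lemma}\label{open}
Having a rigid secant, or two disjoint rigid secants, is an open condition in families of such maps.
\end{lemma}

\begin{proof}
Put $k = 2n-2$ and let $\Gr$ be the $k$-dimensional Grassmannian of subspaces of codimension $2$.
The conditions $f(z_j) \in W$ are locally $2k$ equations on $(W,z_1,\dots,z_k) \in \Gr \times C^k$.
At a rigid secant this product is smooth of dimension $2k$, and the tangent space to the zero locus is the kernel of~\eqref{ev},
which vanishes. So in a family the zero locus is \'etale over the base at this point, and $W$ deforms together with the $k$ points.
By semicontinuity the length of $f^{-1}(W)$ stays at most $k$ nearby, and~\eqref{ev} stays invertible. Disjointness is also open.
\end{proof}

Call a nondegenerate map $f:C \to \PP^n$ from a connected nodal curve {\sf good} if $H^1(C,f^*T_{\PP^n}) = 0$.
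A good map extends to every deformation of $C$, so it is a limit of general curves of the same degree and genus.
By Lemma~\ref{open} it suffices to find the required secants for one good map.

\begin{lemma}\label{attach}
A good map stays good if we attach to it a line at one point, a line at two points, or a rational normal curve at $n+2$ points.
These operations add $(1,0)$, $(1,1)$, and $(n,n+1)$ to $(d,g)$. If a general curve of type $(d,g)$ has a rigid secant,
or two disjoint ones, then so does a general curve of each of the three new types.
\end{lemma}

\begin{proof}
Let $R$ be the new component and $\Gamma$ the set of new nodes. The bundle $T_{\PP^n}|_R$ is $\CO(2) \oplus \CO(1)^{\oplus(n-1)}$
for a line and $\CO_{\PP^1}(n+1)^{\oplus n}$ for a rational normal curve. So $H^1(R,T_{\PP^n}|_R(-\Gamma)) = 0$, which gives the first claim.

For the last claim it suffices to show that a general $R$ through general points of a nondegenerate irreducible curve
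misses a given subspace $W$ of codimension $2$. This is clear for a line through one point.
A general chord misses $W$, because its two points lie in different hyperplanes through $W$.
Rational normal curves through $n+2$ points in linearly general position form a family of dimension $n-1$,
and at most one of them passes through any further point. Since $\dim W = n-2$, a general one misses $W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist}]
A point $z \in W$ and a line in $\CN_{W,z}$ define, up to a scalar, a functional on $H^0(W,\CN_W) = H^0(W,\CO_W(1)) \otimes \CC^2$.
These functionals form a Segre variety $\Sigma \cong W \times \PP^1$, which spans the dual space.
The map~\eqref{ev} is an isomorphism exactly when the $2n-2$ points of $\Sigma$ defined by $Z$ are linearly independent.
Fix a rational normal curve $R_0$.

\smallskip
(1) Let $W$ be spanned by $n-1$ points of $R_0$. These points form the scheme $R_0 \cap W$, and they give $n-1$ independent points of $\Sigma$.
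A line joining a general point of $R_0$ to a general point of $W$ gives a general point of $\Sigma$.
Attaching $n-1$ such lines to $R_0$ we get a good map of type $(2n-1,0)$ with rigid secant $W$. Now apply Lemma~\ref{attach}.

\smallskip
(2) Let $W$ be general, so that it misses $R_0$. As before, lines meeting $R_0$ and $W$ give general points of $\Sigma$.
We claim that so do rational normal curves through $n+2$ general points of $R_0$ and a general point $z \in W$,
and that such a curve meets $W$ only in the reduced point $z$.

Take $n+1$ of the points as coordinate points, and first fix a general point $z \in \PP^n$.
The Cremona transformation $x_j \mapsto x_j^{-1}$ turns $R_0$, and all other rational normal curves through the coordinate points, into lines.
So as the last point moves along $R_0$, the tangent line at $z$ to our curve moves in a pencil which spans a plane in $T_z\PP^n$.
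For a general $W$ through $z$ this plane maps isomorphically onto $\CN_{W,z}$.
Moreover, projecting from $z$ we see that a general $W$ through $z$ meets a given curve of this family only in the reduced point $z$.
Both conditions are open on the irreducible variety of pairs $z \in W$, so they hold for general $W$ and general $z \in W$. This proves the claim.

Thus we may attach to $R_0$ any $2n-2$ curves of these two kinds so that $W$ becomes a rigid secant. Now apply Lemma~\ref{attach}.

\smallskip
(3) By Lemma~\ref{attach} it is enough to find good maps with a rigid secant of types
$(5,0)$, $(7,4)$, $(9,8)$, $(6,2)$, and $(8,6)$. In degree $8$ condition~\eqref{bn} says that $g \le 6$.
So for the last assertion it is enough to find good maps with two disjoint rigid secants of types $(6,0)$, $(6,1)$, $(7,4)$, and $(8,6)$.

Let $S \subset \PP^3$ be a smooth cubic surface, with the standard basis $h,e_1,\dots,e_6$ of $\Pic(S)$.
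Consider the disjoint lines $W_j = 2h - \sum_{k \ne j} e_k$ for $j = 1,2$, and the following classes.
\begin{equation*}
\begin{array}{c|l|c|c}
(d,g) & \text{class of $C$} & C \cdot W_1 & C \cdot W_2 \\ \hline
(5,0) & 2h - e_1 & 4 & 3 \\
(6,0) & 2h & 4 & 4 \\
(6,1) & 3h - e_1 - e_2 - e_3 & 4 & 4 \\
(6,2) & 4h - 2e_1 - e_2 - e_3 - e_4 - e_5 & 4 & 3 \\
(7,4) & 5h - 2e_1 - 2e_2 - e_3 - e_4 - e_5 - e_6 & 4 & 4 \\
(8,6) & 6h - 2e_1 - 2e_2 - 2e_3 - 2e_4 - e_5 - e_6 & 4 & 4
\end{array}
\end{equation*}
They are nef and big, hence base point free, so a general member $C$ is smooth, connected, and transversal to $W_1$ and $W_2$.
If $W$ is one of these lines and $C \cdot W = 4$, then~\eqref{ev} is the composition
\begin{equation*}
H^0(W,\CN_W) \to H^0(W,\CN_S|_W) = H^0(W,\CO_W(3)) \to H^0(Z,\CO_Z(3)).
\end{equation*}
The first map is bijective since $\CN_{W/S} = \CO_W(-1)$, and the second since $Z$ consists of four points. So $W$ is a rigid secant.

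These curves are good. Indeed, they are nondegenerate, and by the Euler sequence $H^1(C,T_{\PP^3}|_C)$ is dual to the kernel of
\begin{equation*}
H^0(\PP^3,\CO(1)) \otimes H^0(C,\omega_C(-1)) \to H^0(C,\omega_C),
\end{equation*}
which vanishes if $h^0(\omega_C(-1)) \le 1$. The degree of $\omega_C(-1)$ is negative except in the last row, where it is $2$.
There two independent sections would make $C$ hyperelliptic with $\CO_C(1) \cong \omega_C(-g^1_2)$, and this bundle is not very ample.

It remains to treat the type $(9,8)$. Let $C_0$ be a smooth curve of bidegree $(3,3)$ on a smooth quadric $Q$.
It has type $(6,4)$ and is good, since $\omega_{C_0}(-1)$ is trivial. Let $W \subset Q$ be a line meeting $C_0$ transversally.
The three points of $C_0 \cap W$ impose independent conditions on $H^0(W,\CN_Q|_W) = H^0(W,\CO_W(2))$.
So the common kernel of the corresponding functionals on $H^0(W,\CN_W)$ is spanned by a nowhere vanishing section $\sigma$ of $\CN_{W/Q} \cong \CO_W$.

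Attach to $C_0$ the twisted cubic $R$ through five general points of $C_0$ and a general point $z \in W$.
Twisted cubics on $Q$ move in two linear systems of dimension $5$, so at most two of them pass through the five points,
and therefore $R \not\subset Q$. Hence $R$ meets $Q$ transversally, and only in the six chosen points.
It follows that $R \cap W = \{z\}$ and that $\sigma$ has nonzero image in $\CN_{W,z}/T_zR$.
Thus $W$ is a rigid secant of the good curve $C_0 \cup R$ of type $(9,8)$.
\end{proof}

\section{Other varieties}

For rational curves the construction uses very little about $\PP^n$.

\begin{proposition}
Let $X$ be a smooth projective rationally connected variety of dimension at least $3$ with a full exceptional collection.
Suppose that $X$ has a base point free linear system $|H|$, with image of dimension at least $2$, such that
$H^\bullet(X,\CO_X(-H)) = 0$ and $H^{>0}(X,\CO_X(H)) = 0$.
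Then the Jordan--H\"older property fails for the blowup of $X$ in a suitable smooth rational curve.
\end{proposition}

This applies, for example, to all quadrics and Grassmannians of dimension at least $3$.

\begin{proof}
Put $m = h^0(\CO_X(H)) - 2 \ge 1$ and let $W$ be the base locus of a general pencil in $|H|$. It is smooth of codimension $2$.
The Koszul resolution shows that~\eqref{one} holds for the exceptional pair $(F_1,F_2) = (\CO_X(-2H),\CO_X(-H))$.
It also shows that $\CN_W$ has no higher cohomology, and that $H^0(W,\CN_W)$ is the $2m$-dimensional tangent space to the Grassmannian of pencils.
Choose $2m$ distinct points of $W$ such that~\eqref{ev} is an isomorphism for general tangent directions at these points.

On a rationally connected variety any finite set lies on a rational curve $f:\PP^1 \to X$ with $f^*T_X$ ample~\cite[IV.3.9]{Kol}.
Let $Z \subset \PP^1$ consist of one preimage of each chosen point. Composing $f$ with a cover of large degree,
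we may assume that $f^*T_X(-2Z)$ is ample and that $d = \deg f^*H \ge 2m + 8$.
A general deformation of $f$ fixing $f|_Z$ has general tangent directions along $Z$, because $H^1(\PP^1,f^*T_X(-2Z)) = 0$.
Outside $Z$ it avoids any given subset of codimension $2$~\cite[II.3.7]{Kol}, in particular $W$.
So $f^{-1}(W) = Z$ and~\eqref{ev} is an isomorphism.
By the proof of Lemma~\ref{open}, with the Grassmannian of pencils in place of $\Gr$, this persists for a suitable $W$
under a general deformation of $f$ with no points fixed. Such a deformation is an embedding, since $\dim X \ge 3$~\cite[II.3.14]{Kol}.

For the resulting curve $C$ the proofs of Lemma~\ref{exc} and of formula~\eqref{q1} apply unchanged,
as $\deg Z = 2m$ and $\chi(F_1,F_2) = m+2$. Here $r = d - 2m - 1 \ge 7$, so by Corollary~\ref{rational} the derived category of the blowup
has a nonzero admissible subcategory without exceptional objects. It also has a full exceptional collection by~\cite{Or}.
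\end{proof}

\end{document}
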